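\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lbar}{\overline{\mathcal{L}}_m^d}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lla}{\longleftarrow}

\title{\textbf{Logarithmic forms and the rational homology\\ of spaces of long links}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Songhafouo Tsopm\'en\'e's theorem that the homology Bousfield--Kan spectral sequence of the Munson--Voli\'c model for long links in $\R^d$ collapses rationally at the $E^2$ page. First, we use convexity to replace the model by one which is covered by products of a complex hyperplane complement with an open set. Next, we grade the \v{C}ech--de Rham complex of this cover by the number of logarithmic forms, and observe that each graded piece has cohomology in a single degree. The collapse follows for every $d\geq 3$, with no use of operads, graph complexes or embedding calculus. For $d\geq 4$ we recover the rational homology of the space of long links modulo immersions.
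\end{abstract}

\section{Introduction}

Fix $m\geq 1$ and $d\geq 3$. A \textit{long link} is a smooth embedding of $m$ lines in $\R^d$ that agrees with $m$ given parallel lines away from a compact set. Long links form a subspace of the analogous space of immersions. The homotopy fiber of this inclusion is the \textit{space of long links modulo immersions}, written $\Lbar$. This paper gives an elementary proof of the two main theorems of Songhafouo Tsopm\'en\'e \cite{ST16} about this space.

Write $\Conf(n,\R^d)$ for the space of ordered configurations of $n$ points in $\R^d$. The graded vector spaces
$$L^p_*=H_*(\Conf(mp,\R^d);\Q)$$
form a cosimplicial object, which is described in Section~\ref{sec5}. Its totalization $\Tot L^\bullet_*$ is the direct sum of the $L^p_*$, with degrees lowered by $p$, and with the alternating sum of the cofaces as differential.

\begin{thm}[\cite{ST16}]\label{thm1}
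If $d\geq 4$, the chain complexes $\Tot L_*^\bullet$ and $C_*(\Lbar;\Q)$ are quasi-isomorphic.
\end{thm}

Munson and Voli\'c \cite{MV} modelled $\Lbar$ by a cosimplicial space $\K^\bullet$ of compactified configuration spaces, and conjectured the case $d\geq4$ of the next statement. That case is the principal result of \cite{ST16}.

\begin{thm}\label{thm2}
If $d\geq 3$, the rational homology Bousfield--Kan spectral sequence of $\K^\bullet$ collapses at the $E^2$ page.
\end{thm}

We derive both theorems from the following one.

\begin{thm}\label{thm3}
If $d\geq 3$, the simplicial cochain complex $C^*(\K^\bullet;\C)$ is formal. That is, a zigzag of simplicial maps, each a quasi-isomorphism in every simplicial degree, joins it to $H^*(\K^\bullet;\C)$ with zero differential.
\end{thm}

The idea is to write $\R^d=\C\times\R^{d-2}$ in such a way that the cofaces double points in a direction of the second factor. On the complex coordinates, doubling is then just the diagonal map $z\mapsto(z,z)$. Logarithmic forms pull back along such maps with no correction terms, and counting them gives a grading which every higher differential would violate.

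For long knots ($m=1$) the cosimplicial model is due to Sinha \cite{Sin09}. The collapse was proved by Lambrechts, Turchin and Voli\'c \cite{LTV} for $d\geq4$, and by Songhafouo Tsopm\'en\'e \cite{ST13} and Moriya \cite{Mor} for $d\geq3$. For links, the proof in \cite{ST16} extends the embedding calculus of Arone and Turchin \cite{AT} to a planar thickening of the strands; see also \cite{STT}. All of these proofs rest on Kontsevich's formality theorem for the little disks operads, in its relative form \cite{LV,TW}. Boavida de Brito and Horel \cite{BH} gave a different proof for knots, using weights that come from an action of the Grothendieck--Teichm\"uller group. Our argument is closest in spirit to theirs, but here the weight is simply the degree of a differential form on a hyperplane complement.

Several ideas below are borrowed. Splitting off a complex line and using Arnold's forms $d\log(z_i-z_j)$ \cite{Arn} is the basis of the Kontsevich integral \cite{Kon}. As recorded in the introduction of \cite{LTV}, Kontsevich also announced that this integral can be generalized to prove the collapse of Vassiliev's spectral sequence for $d\geq4$. The principle that purity of weights implies formality goes back to \cite{DGMS}; see \cite{Dup} for arrangements and \cite{CH} for diagrams. Covering configuration spaces by conditions on pairs of points is familiar from Berger's work \cite{Ber}. Our contribution is the model of Section~\ref{sec2}, in which these ideas apply directly.

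Besides textbook de Rham theory, the proofs of Theorems~\ref{thm2} and~\ref{thm3} use three standard facts, recalled as Propositions~\ref{sinha}, \ref{cohen} and~\ref{brieskorn}. Theorem~\ref{thm1} also needs the convergence theorem of Munson and Voli\'c. No result of \cite{ST16} is used.

\medskip
\noindent\textbf{Outline of the paper}
\begin{enumerate}
\item[-] Section~\ref{sec2} recalls $\K^\bullet$ and replaces it by a cosimplicial manifold $N_P^\bullet$ (Proposition~\ref{model}).
\item[-] Section~\ref{sec3} puts a weight grading on the cochains of $N_P^\bullet$ (Lemma~\ref{weights}) and shows that it is pure (Lemma~\ref{pure}).
\item[-] Section~\ref{sec4} deduces Theorems~\ref{thm3} and~\ref{thm2}.
\item[-] Section~\ref{sec5} deduces Theorem~\ref{thm1}.
\end{enumerate}

\section{Replacing the Munson--Voli\'c model by a cosimplicial manifold}\label{sec2}

Our aim in this section is Proposition~\ref{model}. Throughout, $e$ is the last basis vector of $\R^d$, and the \textit{height} of a vector $v$ is $\langle v,e\rangle$.

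\subsection{Review of the Munson--Voli\'c model}

Put $S_p=\{1,\dots,m\}\times\{0,\dots,p+1\}$. We call the elements $(a,0)$ \textit{bottom ends}, the elements $(a,p+1)$ \textit{top ends}, and the other $mp$ elements \textit{inner}. Fix distinct points $c_1,\dots,c_m$ of $(0,1)^{d-1}$. Let $X_p$ be the space of families $(x_s)_{s\in S_p}$ of distinct points of $[0,1]^d$ such that
$$x_{(a,0)}=(c_a,0),\qquad x_{(a,p+1)}=(c_a,1),\qquad x_s\in(0,1)^d\ \text{ for inner } s.$$
The space $\K^p$ is the closure of $X_p$ under the embedding
$$x\longmapsto (x,u),\qquad u_{st}=\frac{x_t-x_s}{|x_t-x_s|}\in S^{d-1}\quad(s\neq t),$$
into the corresponding product of cubes and spheres.

A monotone map $\theta\colon[p]\to[p']$ determines a map
$$f=f_\theta\colon S_{p'}\lra S_p,\qquad f(a,j)=\big(a,\ \#\{i\in[p]:\theta(i)<j\}\big).$$
This map is monotone on each strand, preserves both kinds of ends, and is contravariantly functorial in $\theta$. For families $x$ and $u$ indexed by elements and by pairs of distinct elements of $S_p$, set
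\begin{equation}\label{action}
(\theta x)_s=x_{f(s)},\qquad
(\theta u)_{st}=\begin{cases}
u_{f(s)f(t)} & \text{if } f(s)\neq f(t),\\
\operatorname{sgn}(k-j)\,e & \text{if } f(s)=f(t),\ s=(a,j),\ t=(a,k).
\end{cases}
\end{equation}
These formulas are functorial in $\theta$, and they define the cosimplicial space $\K^\bullet$. So a coface doubles one point of each strand in the direction $e$, and a codegeneracy forgets one point of each strand.

The first of the following two facts is part of the construction of the model. The second is classical.

\begin{prop}[\cite{Sin04,Sin09,MV}]\label{sinha}
The inclusion $X_p\hookrightarrow\K^p$ is a homotopy equivalence.
\end{prop}

\begin{prop}[\cite{Arn,Coh}]\label{cohen}
The cohomology ring of $\Conf(n,\R^d)$ is generated by the pullbacks of a generator of $H^{d-1}(\R^d\setminus 0)$ along the maps $x\mapsto x_t-x_s$, $s\neq t$.
\end{prop}

\subsection{The cosimplicial manifolds $N_0^\bullet$ and $N_P^\bullet$}

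Choose a $2$-dimensional subspace $P\subseteq e^\perp=\R^{d-1}$ in which the orthogonal projections of $c_1,\dots,c_m$ are distinct, and identify $P$ with $\C$. A generic $P$ will do. This choice is where we need $d\geq3$.

It is convenient to loosen the boundary conditions. Let $Q_p$ be the convex set of all $x\in(\R^d)^{S_p}$ such that
\begin{enumerate}
\item[-] the two ends of the $a$th strand have the same projection to $P$ as $c_a$;
\item[-] for some $h>0$, the bottom ends have height $0$, the top ends have height $h$, and the inner points have heights in $(0,h)$.
\end{enumerate}
Let $F_p\subseteq Q_p$ consist of the families of distinct points. In $Q_p$ an end never coincides with another point. Dividing heights by $h$ therefore gives a homeomorphism
$$F_p\cong(0,\infty)\times(\R^{d-3})^{2m}\times\Conf\big(mp,\R^{d-1}\times(0,1)\big).$$
Hence the inclusion $X_p\hookrightarrow F_p$ and the map $F_p\to\Conf(mp,\R^d)$ which forgets the ends are homotopy equivalences.

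Now let $V$ be either $0$ or $P$, and write the points of $\R^d=V\oplus V^\perp$ as $(z,y)$. Note that $e\in V^\perp$. The set $Q_p$ is a product $Z_p\times Y_p$, with $Z_p\subseteq V^{S_p}$ and $Y_p\subseteq(V^\perp)^{S_p}$.
\begin{enumerate}
\item[-] For $V=0$, the set $Z_p$ is a point and $Y_p=Q_p$.
\item[-] For $V=P$, the set $Z_p$ is a complex affine space, and $Y_p$ is convex and stable under multiplication by positive scalars.
\end{enumerate}
Let $D_p$ be the vector space of families $b=(b_{st})_{s\neq t\in S_p}$ in $V^\perp$ with $b_{ts}=-b_{st}$.

\begin{defn}
A \emph{witness} for $(z,b)\in Z_p\times D_p$ is an element $y\in Y_p$ such that
$$\langle y_t-y_s,\,b_{st}\rangle>0\qquad\text{whenever } s\neq t \text{ and } z_s=z_t.$$
We denote by $N_V^p\subseteq Z_p\times D_p$ the set of pairs which have a witness.
\end{defn}

A witness for a pair is also a witness for all nearby pairs, so $N^p_V$ is open. For a reflexive symmetric relation $R$ on $S_p$, define open sets
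\begin{align*}
M_R&=\{z\in Z_p:\ z_s\neq z_t\text{ for all }(s,t)\notin R\},\\
O_R&=\{b\in D_p:\ \text{some }y\in Y_p\text{ has }\langle y_t-y_s,b_{st}\rangle>0\text{ for all }(s,t)\in R,\ s\neq t\}.
\end{align*}
Every pair in $M_R\times O_R$ has a witness. Conversely, a pair $(z,b)$ with a witness lies in $M_R\times O_R$ for $R=\{(s,t):z_s=z_t\}$. Thus
\begin{equation}\label{cover}
N^p_V=\bigcup_R M_R\times O_R.
\end{equation}
Formulas (\ref{action}) define affine maps $\theta\colon Z_p\to Z_{p'}$ and $\theta\colon D_p\to D_{p'}$. We also put $\theta R=(f\times f)^{-1}(R)$, which is functorial in $\theta$.

\begin{lem}\label{cosimp}
We have $\theta(M_R)\subseteq M_{\theta R}$ and $\theta(O_R)\subseteq O_{\theta R}$. In particular $N_V^\bullet$ is a cosimplicial manifold.
\end{lem}

\begin{proof}
The first inclusion is immediate. Let $b\in O_R$, and let $y$ be as in the definition of $O_R$. For $\epsilon>0$ put
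$$y'_{(a,j)}=y_{f(a,j)}+\epsilon j e.$$
Then $y'\in Y_{p'}$, with $h$ replaced by $h+\epsilon(p'+1)$. Let $(s,t)\in\theta R$ with $s\neq t$. If $f(s)=f(t)$, say $s=(a,j)$ and $t=(a,k)$, then $\langle y'_t-y'_s,(\theta b)_{st}\rangle=\epsilon|k-j|>0$. Otherwise this inner product tends to $\langle y_{f(t)}-y_{f(s)},b_{f(s)f(t)}\rangle>0$ as $\epsilon\to0$. Taking $\epsilon$ small shows that $\theta b\in O_{\theta R}$.
\end{proof}

\begin{lem}\label{convex}
Write $(\delta y)_{st}=y_t-y_s$. The map $\gamma_V\colon F_p\to N_V^p$ given by $\gamma_V(z,y)=(z,\delta y)$ is a homotopy equivalence.
\end{lem}

\begin{proof}
If $(z,y)\in F_p$, then $y$ is a witness for $(z,\delta y)$, so $\gamma_V$ is well defined. Conversely, if $y$ is a witness for some $(z,b)$, then $(z,y)\in F_p$.

The witnesses of a pair form a convex set, and each of them remains a witness nearby. A partition of unity therefore gives a continuous map $w\colon N^p_V\to Y_p$ such that $w(z,b)$ is a witness for $(z,b)$. Define $\rho\colon N_V^p\to F_p$ by $\rho(z,b)=(z,w(z,b))$.

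Both $y$ and $w(z,\delta y)$ are witnesses for $(z,\delta y)$, so the straight-line homotopy from the identity to $\rho\gamma_V$ stays in $F_p$. Both $(z,b)$ and $(z,\delta w(z,b))$ have the witness $w(z,b)$, so the straight-line homotopy from the identity to $\gamma_V\rho$ stays in $N^p_V$.
\end{proof}

\begin{prop}\label{model}
The formulas $\alpha(x,u)=u$ and $\kappa(z,b)_{st}=(z_t-z_s,\,b_{st})$ define cosimplicial maps
$$\K^\bullet\xrightarrow{\ \alpha\ }N_0^\bullet\xleftarrow{\ \kappa\ }N_P^\bullet,$$
which are homotopy equivalences in each degree.
\end{prop}

\begin{proof}
If $(x,u)\in\K^p$, then any configuration in $X_p$ close enough to $(x,u)$ is a witness for $u$. If $y$ is a witness for $(z,b)\in N_P^p$, then $(z,\epsilon y)\in Q_p$ is a witness for $\kappa(z,b)$ when $\epsilon>0$ is small, since the relevant inner products are
$$|z_t-z_s|^2+\epsilon\langle y_t-y_s,b_{st}\rangle.$$
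So both maps are well defined. They are cosimplicial by (\ref{action}).

We have $\kappa\gamma_P=\gamma_0$, so $\kappa$ is a homotopy equivalence by Lemma~\ref{convex}. The restrictions of $\alpha$ and $\gamma_0$ to $X_p$ are joined by the straight-line homotopy, along which $x$ remains a witness. Since $X_p\hookrightarrow F_p$, $\gamma_0$ and $X_p\hookrightarrow\K^p$ are homotopy equivalences, so is $\alpha$.
\end{proof}

\section{A weight grading on the \v{C}ech--de Rham complex}\label{sec3}

From now on $V=P=\C$. We show here that the cover (\ref{cover}) splits the cochains of $N_P^\bullet$ into pieces, each having cohomology in one degree. Forms and cohomology have complex coefficients in this section.

By a \textit{hyperplane complement} we mean a subset $M$ of a complex affine space defined by the nonvanishing of finitely many complex affine functions. It may be empty. Let $A^*(M)\subseteq\Omega^*(M)$ be the subalgebra generated by the closed forms $d\ell/\ell$, where $\ell$ is a complex affine function with no zero on $M$. If a complex affine map sends $M$ into $M'$, it pulls $A^*(M')$ back into $A^*(M)$.

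\begin{prop}[Brieskorn {\cite[Lemme 5]{Bri}}; see also {\cite[Chapter 5]{OT}}]\label{brieskorn}
The natural map $A^*(M)\to H^*(M)$ is an isomorphism.
\end{prop}

\begin{defn}
A \emph{box cover} $\U$ is a finite family $(M_j\times O_j)_{j\in J}$, where the $M_j$ are hyperplane complements in a complex affine space $Z$, and the $O_j$ are open in a real vector space $D$. We write $|\U|\subseteq Z\times D$ for its union. A \emph{morphism} $\U\to\U'$ consists of a complex affine map $\phi\colon Z\to Z'$, a smooth map $\psi\colon D\to D'$ and a map $\lambda\colon J\to J'$, such that $\phi(M_j)\subseteq M'_{\lambda(j)}$ and $\psi(O_j)\subseteq O'_{\lambda(j)}$ for all $j$.
\end{defn}

By Lemma~\ref{cosimp}, the covers (\ref{cover}) form a cosimplicial box cover $\U^\bullet$ with $|\U^\bullet|=N_P^\bullet$.

For a box cover $\U$ and a tuple $\sigma=(j_0,\dots,j_r)\in J^{r+1}$, let $M_\sigma=\bigcap_i M_{j_i}$ and $O_\sigma=\bigcap_i O_{j_i}$. Consider the \v{C}ech--de Rham algebra, with its usual differential and product \cite[\S\S8, 14]{BT}, and the following subcomplexes of it:
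$$\check C(\U)=\bigoplus_{r\geq0}\ \prod_{\sigma\in J^{r+1}}\Omega^*(M_\sigma\times O_\sigma),
\qquad
W_k(\U)=\bigoplus_{r\geq0}\ \prod_{\sigma\in J^{r+1}}A^k(M_\sigma)\otimes\Omega^*(O_\sigma).$$
The $W_k(\U)$ are subcomplexes because logarithmic forms are closed and restrict to logarithmic forms. Their sum is direct, and $W_k\cdot W_l\subseteq W_{k+l}$. Since we allow all tuples $\sigma$, both $\check C$ and $W_k$ are contravariant functors of $\U$: the pullback of a cochain $c$ has components $(\phi\times\psi)^*c_{\lambda(\sigma)}$.

\begin{lem}\label{weights}
The natural maps of differential graded algebras
$$\Omega^*(|\U|)\lra\check C(\U)\lla\bigoplus_{k\geq0}W_k(\U)$$
are quasi-isomorphisms.
\end{lem}

\begin{proof}
For the first map this is the Mayer--Vietoris principle \cite[\S8]{BT}: a partition of unity $(\chi_j)$ contracts the augmented \v{C}ech complex, by sending $c$ to $(\sum_j\chi_jc_{j\sigma})_\sigma$. By Proposition~\ref{brieskorn} and the K\"unneth theorem, each inclusion $A^*(M_\sigma)\otimes\Omega^*(O_\sigma)\subseteq\Omega^*(M_\sigma\times O_\sigma)$ is a quasi-isomorphism. So the second map is a map of first quadrant double complexes which is a quasi-isomorphism in each \v{C}ech degree.
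\end{proof}

We obtain a decomposition $H^*(|\U|)=\bigoplus_kH^*(W_k(\U))$, and say that the classes in the $k$th summand have \textit{weight} $k$. Weights add under products and are preserved by morphisms of box covers.

\begin{lem}\label{pure}
For all $p$ and $k$, the cohomology of $W_k(\U^p)$ is concentrated in degree $k(d-1)$.
\end{lem}

\begin{proof}
Cover $\R^d\setminus0$ by the two boxes
$$(\C\setminus0)\times P^\perp\qquad\text{and}\qquad\C\times(P^\perp\setminus0).$$
For this cover $W_k=0$ when $k\geq2$, as there are no holomorphic $2$-forms in one variable. Moreover $W_0$ is the \v{C}ech--de Rham complex of the cover $\{P^\perp,\,P^\perp\setminus0\}$ of the contractible space $P^\perp$, so it has cohomology only in degree $0$. A generator $g$ of $H^{d-1}(\R^d\setminus0)$ therefore has weight $1$.

For $s\neq t$, consider the map
$$\pi_{st}\colon N_P^p\lra\R^d\setminus0,\qquad (z,b)\longmapsto(z_t-z_s,\,b_{st}).$$
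It sends $M_R\times O_R$ into the first box if $(s,t)\notin R$, and into the second if $(s,t)\in R$. So it comes from a morphism of box covers, and $\pi_{st}^*g$ has weight $1$ and degree $d-1$.

Since $\pi_{st}\gamma_P(x)=x_t-x_s$, Lemma~\ref{convex} and Proposition~\ref{cohen} show that the classes $\pi_{st}^*g$ generate the ring $H^*(N_P^p)$. A product of $k$ of them has weight $k$ and degree $k(d-1)$. These products span $\bigoplus_kH^*(W_k(\U^p))$, which proves the lemma.
\end{proof}

\section{Formality and collapse for the Munson--Voli\'c model}\label{sec4}

Theorems~\ref{thm3} and~\ref{thm2} now follow by truncation.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm3}}]
By Proposition~\ref{model}, the simplicial cochain complex $C^*(\K^\bullet;\C)$ is joined to $C^*(N_P^\bullet;\C)$ by quasi-isomorphisms. De Rham's theorem, through smooth singular cochains, is natural for smooth maps and joins the latter to $\Omega^*(N_P^\bullet)$. Lemma~\ref{weights} joins this in turn to $\bigoplus_kW_k(\U^\bullet)$.

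Let $T_k\subseteq W_k(\U^\bullet)$ consist of all cochains of degree less than $k(d-1)$, together with the cocycles of degree $k(d-1)$. By Lemma~\ref{pure}, the simplicial maps
$$\bigoplus_kW_k(\U^\bullet)\lla\bigoplus_kT_k\lra\bigoplus_kH^{k(d-1)}(W_k(\U^\bullet))=H^*(N_P^\bullet;\C)\cong H^*(\K^\bullet;\C)$$
are quasi-isomorphisms in each simplicial degree.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm2}}]
The spectral sequence in question is that of the double complex associated to $C_*(\K^\bullet;\Q)$, filtered by cosimplicial degree. The functor $\operatorname{Hom}_\Q(-,\C)$ is exact, so it turns this spectral sequence, page by page, into that of $C^*(\K^\bullet;\C)$. Each map in the zigzag of Theorem~\ref{thm3} induces an isomorphism of spectral sequences from the first page on. At the end of the zigzag the internal differential is zero, so there $d_r=0$ for all $r\geq2$. As $\operatorname{Hom}_\Q(-,\C)$ is faithful, the rational differentials $d^r$ also vanish for all $r\geq2$.
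\end{proof}

\section{The rational chain complex of the space of long links}\label{sec5}

It remains to prove Theorem~\ref{thm1}. We first describe $L^\bullet_*$, and then recall the convergence theorem.

Collapsing all the ends of $S_p$ to a base point, and using the maps $f_\theta$, gives the standard simplicial model of a wedge of $m$ circles. In \cite{ST16}, $L_*^\bullet$ is defined by evaluating the homology of the little $d$-disks operad on this simplicial pointed set. Explicitly, the dual of $L^p_*$ is the ring $H^*(\Conf(mp,\R^d);\Q)$, with generators $g_{st}$ as in Proposition~\ref{cohen}, indexed by distinct inner elements of $S_p$. A map $\theta$ acts by the ring homomorphism
\begin{equation}\label{L}
g_{st}\longmapsto\begin{cases}
g_{f(s)f(t)}&\text{if $f(s)$ and $f(t)$ are distinct and inner,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{thm}[Munson--Voli\'c {\cite[Section 5]{MV}}]\label{conv}
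If $d\geq4$, the rational cohomology Bousfield--Kan spectral sequence of $\K^\bullet$ converges to $H^*(\Lbar;\Q)$. Its normalized first page satisfies $E_1^{-p,q}=0$ for $q<p(d-1)/2$, and so is finite dimensional in each total degree.
\end{thm}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm1}}]
By Proposition~\ref{sinha}, we may identify $H^*(\K^p;\Q)$ with the dual of $L^p_*$, so that $g_{st}$ is the pullback of the generator of $H^{d-1}(S^{d-1})$ along $u_{st}\colon\K^p\to S^{d-1}$. If $s$ or $t$ is an end, then $u_{st}$ takes values in a closed hemisphere and is null-homotopic. Hence (\ref{action}) induces (\ref{L}) in cohomology, and $H_*(\K^\bullet;\Q)\cong L^\bullet_*$ as cosimplicial objects. Theorems~\ref{thm2} and~\ref{conv} now give, for every $n$,
$$H_n(\Tot L_*^\bullet)\cong\bigoplus_{p}E^2_{-p,n+p}=\bigoplus_{p}E^\infty_{-p,n+p}\cong H_n(\Lbar;\Q).$$
Two chain complexes of $\Q$-vector spaces with isomorphic homology are quasi-isomorphic.
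\end{proof}

\begin{rmq}
For $d\geq4$, the collapse does not depend on the conventions chosen at the ends of the strands. Indeed, let a cosimplicial space have rational homology $L^\bullet_*$, and suppose that its spectral sequence converges to $H_*(\Lbar;\Q)$. By Theorem~\ref{thm1}, its $E^2$ page and its abutment have the same finite dimension in each total degree, so all later differentials vanish. For $d=3$, Theorem~\ref{thm2} is a statement about $\K^\bullet$ only, and we make no claim about the homology of the space of classical links.
\end{rmq}

\end{document}
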